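\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\D}{\mathsf D}
\newcommand{\hR}{\widehat R}
\newcommand{\loc}{{\rm loc}}
\newcommand{\inp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\title{Besov space bounds and non-trapping at threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

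\begin{document}

\begin{abstract}
We determine, up to constant factors, the Besov space norm of the resolvent of $-\Delta+V$ at all points of the resolvent set near zero energy, in any dimension, for potentials of order $|x|^{-\mu}$, $0<\mu<2$. No sign condition, virial condition or symmetry is imposed. We assume only that the classical motion at infinity is non-trapping, and we show that this is necessary and sufficient for a scale-invariant form of the limiting absorption principle. For asymptotically homogeneous, radial and one-dimensional potentials it is equivalent to the Besov space bound alone. The outgoing solution at zero energy is characterized by a Sommerfeld radiation condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the resolvent $R(z)=(H-z)^{-1}$ of $H=-\Delta+V$ on $L^2=L^2(\R^d)$, $d\geq1$, for $z$ near zero. We write $X=\inp x=(1+x^2)^{1/2}$ and, for $\mu\in(0,2)$,
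\[
s_0=\tfrac12+\tfrac\mu4,\qquad \nu=1-\tfrac\mu2,\qquad \kappa=\tfrac12+\tfrac1\mu .
\]

\begin{cond}\label{cond:V}
The potential is a sum $V=V_1+V_2$ of real functions, and the following holds for some $\mu\in(0,2)$.
\begin{enumerate}[\normalfont(1)]
\item $V_1$ is smooth and $|\partial^\alpha V_1|\leq C_\alpha X^{-\mu-|\alpha|}$ for all $\alpha$.
\item For some $\delta>0$ we have $|V_2(x)|\leq C|x|^{-2s_0-\delta}$ for large $|x|$.
\item $V_2\in L^p_\loc$, where $p=2$ if $d\leq3$, $p>2$ if $d=4$, and $p=d/2$ if $d\geq5$.
\end{enumerate}
\end{cond}

Then $V$ is $\Delta$-compact. Hence $H$ is self-adjoint on $W^{2,2}(\R^d)$ and bounded below, with essential spectrum $[0,\infty)$. By the Kato--Agmon--Simon theorem and unique continuation it has no positive eigenvalues; see \cite[Section 2]{FS}, \cite{JK} and \cite[Subsection 1.1]{Sk}.

Condition \ref{cond:V} consists of the regularity and decay hypotheses of Skibsted \cite{Sk}. He proved a Besov space bound of $R(z)$, in sectors that avoid the negative axis, under the additional sign and virial conditions
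\begin{equation}\label{eq:virial}
V_1\leq-cX^{-\mu},\qquad -2V_1-x\cdot\nabla V_1\geq cX^{-\mu};\qquad c>0.
\end{equation}
We replace \eqref{eq:virial} by a condition on the classical motion. A \emph{limit potential} is a limit $U$ in $C^\infty(\R^d\setminus\{0\})$ of functions $L_n^\mu V_1(L_n\,\cdot)$ with $L_n\to\infty$. Every sequence $L_n\to\infty$ has a subsequence along which such a limit exists. An \emph{orbit} of $U$ is a maximal solution of
\[
\dot x=2\xi,\qquad \dot\xi=-\nabla U(x),\qquad x\neq0,
\]
and its \emph{energy} is $\xi^2+U(x)$. We call the orbit bounded if $x(t)$ is bounded.

\begin{cond}[Non-trapping at infinity]\label{cond:NT}
No limit potential has a bounded orbit of energy $\geq0$.
\end{cond}

This follows from \eqref{eq:virial} (see Subsection \ref{subsec:examples}). It also holds for many negative potentials that violate the virial condition, for $V_1=X^{-\mu}$, and for potentials such as $V_1=x_1X^{-1-\mu}$ that change sign at infinity.

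Low-energy theory for slowly decaying potentials goes back to Yafaev \cite{Ya} and Nakamura \cite{Na}. Under \eqref{eq:virial}, Fournais and Skibsted \cite{FS} proved the limiting absorption principle in weighted spaces, and \cite{Sk} reached the endpoint spaces of Agmon and H\"ormander \cite{AH}; see also \cite{DS}. More recently Ito and Tagawa \cite{IT} obtained the endpoint bound and radiation estimates by elementary commutator arguments, for radial $V_1$ of class $C^2$ obeying \eqref{eq:virial}. Sussman \cite{Su} found complete asymptotics at small positive energies for attractive Coulomb-like potentials. In all these papers the potential has a fixed sign near infinity. The weighted bounds of \cite{Ri} rest on a virial inequality in the whole space. The Besov space bounds of \cite{Sk,IT} are upper bounds, and they are confined to sectors.

Here we remove both parts of \eqref{eq:virial}, remove the restriction to sectors, prove a matching lower bound, and prove a converse. We do not try to lower the smoothness of $V_1$.

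Our model is the semiclassical theory at a fixed positive energy, where non-trapping is sufficient \cite{RT,GM} and necessary \cite{Wa,CJK} for the optimal resolvent bound. The reduction of low energies to a semiclassical problem by scaling appears in \cite{Na}. In the present problem all length scales have to be treated at once. We do this with one escape function, built by averaging along the flow in the manner of the Lyapunov functions of \cite{Le}. It satisfies a Poisson bracket inequality of the kind used in \cite{FS,DS,Sk}.

\subsection{Results}

\subsubsection{Resolvent bounds}

Fix $\lambda_0>0$ and $\theta\in(0,\pi)$, and put
\[
\Gamma_\theta=\{z\neq0:\ |z|\leq\lambda_0,\ 0<\arg z<\theta\},\qquad f=(|z|+X^{-\mu})^{1/2}.
\]
For $L\geq1$ let $\tau_z(L)=L(|z|+L^{-\mu})^{-1/2}$. This is the natural time scale at distance $L$ from the origin. We denote by $F(\cdots)$ multiplication by a characteristic function and set $F_L=F(L\leq X<2L)$. With $L$ running through the \emph{dyadic} numbers $1,2,4,\dots$, the spaces $B_z$ and $B_z^*$ are defined by the norms
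\[
\|v\|_{B_z}=\sum_L\tau_z(L)^{1/2}\|F_Lv\|,\qquad
\|u\|_{B_z^*}=\sup_L\tau_z(L)^{-1/2}\|F_Lu\|.
\]
We write $\|T\|_{(z)}$ for the norm of $T:B_z\to B_z^*$. Uniformly in $z$ it is comparable to the norm $\|f^{1/2}Tf^{1/2}\|_{\mathcal B(B(|x|),B(|x|)^*)}$ used in \cite{Sk}.

Without a sign condition zero may be an eigenvalue. Let $P_0$ be the orthogonal projection onto $\ker H$, and let
\[
\hR(z)=R(z)(I-P_0)=R(z)+z^{-1}P_0 .
\]

\begin{thm}[Besov space bound]\label{thm:besov}
Suppose Conditions \ref{cond:V} and \ref{cond:NT}. Then $P_0$ has finite rank, and there exists $C>0$ such that for all $z\in\C\setminus\sigma(H)$ with $|z|\leq\lambda_0$
\begin{equation}\label{eq:main}
C^{-1}\beta(z)\leq\|\hR(z)\|_{(z)}\leq C\beta(z);\qquad
\beta(z):=1+\sup_{\lambda\in\sigma(H),\,\lambda<0}\frac{|\lambda|^{\kappa}}{|z-\lambda|}.
\end{equation}
\end{thm}

An empty supremum is zero. Since $\kappa>1$, the function $\beta$ is bounded on $\Gamma_\theta$. Under \eqref{eq:virial} we have $P_0=0$ by \cite{FS}, so Theorem \ref{thm:besov} contains \cite[Theorem 1.3]{Sk}.

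The theorem says more even under \eqref{eq:virial}. The uniform bound holds outside the cusp $\{\Re z<0,\ |\Im z|<|\Re z|^\kappa\}$, and the exponent $\kappa$ is optimal whenever there are infinitely many negative eigenvalues. For $V=-|x|^{-1}$ in $\R^3$ the norm is comparable to $1+\sup_{n\geq1}n^{-3}|z+(2n)^{-2}|^{-1}$.

\subsubsection{Necessity of non-trapping}

The limiting absorption principle consists of a bound and a continuity statement. When continuity is measured on the scale set by $\tau_z$, the principle is equivalent to non-trapping.

\begin{thm}[Characterization]\label{thm:iff}
Suppose Condition \ref{cond:V}. Then Condition \ref{cond:NT} holds if and only if there exist $C,\gamma>0$ such that
\begin{subequations}
\begin{equation}\label{eq:bound}
\|\hR(z)\|_{(z)}\leq C\quad\text{for all }z\in\Gamma_\theta,
\end{equation}
and, for all $z,z'\in\Gamma_\theta$ and $K\geq1$ with $\tau_z(K)|z-z'|\leq1$,
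\begin{equation}\label{eq:holder}
\big\|F(X<K)\big(\hR(z)-\hR(z')\big)F(X<K)\big\|_{(z)}\leq C\big(\tau_z(K)|z-z'|\big)^\gamma .
\end{equation}
\end{subequations}
If only \eqref{eq:bound} is assumed, then any bounded orbit of energy $\geq0$ of a limit potential is defined on a finite time interval and tends to the origin at both ends.
\end{thm}

For an arbitrary $V_1$ we do not decide whether \eqref{eq:bound} alone excludes such orbits from the origin to the origin. For the following classes it does, and the answer is explicit.

\begin{corollary}\label{cor:explicit}
Suppose Condition \ref{cond:V}. In each case below, the bound \eqref{eq:bound}, Condition \ref{cond:NT} and the stated criterion are equivalent.
\begin{enumerate}[\normalfont i)]
\item\label{it:hom} Let $d\geq2$ and $V_1(x)=|x|^{-\mu}q\big(\e^{-M\log|x|}x/|x|\big)+o(|x|^{-\mu})$, where $q\in C^\infty(S^{d-1})$ and $M$ is a real antisymmetric matrix. The criterion is that $q$ and $\nabla q$ have no common zero.
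\item\label{it:rad} Let $d\geq2$ and let $V_1$ be radial. The criterion is
\begin{equation}\label{eq:radial}
\limsup_{|x|\to\infty}|x|^\mu\big(x\cdot\nabla V_1+2\min(V_1,0)\big)<0 .
\end{equation}
\item\label{it:one} Let $d=1$. The criterion is $\liminf_{|x|\to\infty}|x|^\mu\big(|xV_1'|+\max(-V_1,0)\big)>0$.
\end{enumerate}
\end{corollary}

With $M=0$, case \ref{it:hom} covers all asymptotically homogeneous potentials. With $d=2$, a non-constant $q<0$ and $M$ large, it gives negative potentials that violate the virial condition. Case \ref{it:rad} shows that for radial $V_1\leq0$ the virial condition at infinity is necessary.

\subsubsection{Sommerfeld radiation condition}

In Lemma \ref{lem:escape} we construct a bounded real symbol $b(x,\xi)$, odd in $\xi$, whose sign distinguishes outgoing from incoming motion. It takes the place of the normalized radial momentum of \cite{Sk}. Let $\Op$ denote Weyl quantization, and let $\mathring B_0^*$ consist of the $u\in B_0^*$ with $L^{-s_0}\|F_Lu\|\to0$ as $L\to\infty$. The spaces $B_0$, $B_0^*$ and $\mathring B_0^*$ are called $B^\mu$, $(B^\mu)^*$ and $(B^\mu)^*_0$ in \cite{Sk}. The next result is the counterpart of \cite[Theorem 1.4]{Sk}.

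\begin{thm}[Outgoing solution]\label{thm:somm}
Suppose Conditions \ref{cond:V} and \ref{cond:NT}, and let $v\in B_0$.
\begin{enumerate}[\normalfont i)]
\item\label{it:ex} As $z\to0$ in $\Gamma_\theta$, the functions $\hR(z)v$ have a weak-star limit $u=\hR(0+\i0)v$ in $B_0^*$. It belongs to $W^{2,2}_\loc$ and solves $Hu=(I-P_0)v$. Moreover
\begin{equation}\label{eq:rad}
\Op(\tilde\chi(b))u\in\mathring B_0^*
\end{equation}
for every real $\tilde\chi\in C^\infty(\R)$ with support in $(-\infty,1)$.
\item\label{it:un} Conversely, let $u\in W^{2,2}_\loc$ solve $Hu=v$, with $X^{-p}u\in L^2$ for some $p\geq1$. Suppose \eqref{eq:rad} holds for one real $\tilde\chi\in C^\infty(\R)$ which equals $1$ on $(-\infty,\sigma]$ for some $\sigma>0$. Then $P_0v=0$ and $u-\hR(0+\i0)v\in\ker H$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:besov} is proved in Section \ref{sec:bounds}. Section \ref{sec:somm} contains the proofs of \eqref{eq:holder} and Theorem \ref{thm:somm}. The converse statements and Corollary \ref{cor:explicit} are proved in Section \ref{sec:nec}.

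\section{Improved resolvent bounds}\label{sec:bounds}

In this section and the next we impose Conditions \ref{cond:V} and \ref{cond:NT}. The positive constants $c,C$ are independent of $z$ and $L$. Inner products are antilinear in the first entry, and $\inp T_u=\inp{u,Tu}$. We fix
\[
\epsilon=\min(\nu/4,\delta/2).
\]
For $|z|\leq\lambda_0$ and $1\leq K\leq L$ we have
\begin{equation}\label{eq:tau}
cL\leq\tau_z(L)\leq\tau_0(L)=L^{2s_0},\qquad
\frac LK\leq\frac{\tau_z(L)}{\tau_z(K)}\leq\frac{L^2}{K^2},\qquad fX\geq X^\nu .
\end{equation}
In particular $c\|v\|\leq\|v\|_{B_z}\leq\|v\|_{B_0}$ and $\|u\|_{B_0^*}\leq\|u\|_{B_z^*}$.

\subsection{Symbols and an escape function}

We use the $z$-independent metric
\[
g=X^{-2}\d x^2+w^{-2}\d\xi^2;\qquad w=(\xi^2+X^{-\mu})^{1/2}.
\]
Thus $a\in S(m)$ means $|\partial_x^\alpha\partial_\xi^{\alpha'}a|\leq C_{\alpha\alpha'}mX^{-|\alpha|}w^{-|\alpha'|}$. We write $\Psi(m)=\Op S(m)$.

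The metric is slowly varying, and its Planck function is $(Xw)^{-1}\leq X^{-\nu}$. It is also temperate. Indeed, given two points, put $\Upsilon=1+w|x-x'|+X|\xi-\xi'|$. Then $X'\leq\Upsilon X$, and $X'\leq X/2$ implies $\Upsilon\geq X^\nu/2$. So $(X/X')^{\pm1}\leq C\Upsilon^N$ for some $N$. Since $|\xi-\xi'|\leq\Upsilon X^{-\mu/2}$, a bound of the same form follows for $(w/w')^{\pm1}$.

By a \emph{weight} we mean a positive, smooth, radial function $m(x)$ with $|\partial^\alpha m|\leq C_\alpha mX^{-|\alpha|}$. For example, $f$ is a weight, uniformly in $z$. Products of weights and of powers of $w$ and $w^2+|z|$ are temperate, uniformly in $z$. From \cite[Theorems 18.5.4, 18.6.3 and 18.6.7]{Ho} we have the following facts. The bounds are uniform when the symbols and weights obey uniform bounds.
\begin{enumerate}[(P1)]
\item If $a_j\in S(m_j)$, then
\begin{align*}
\Op(a_1)\Op(a_2)-\Op(a_1a_2)&\in\Psi\big(m_1m_2(Xw)^{-1}\big),\\
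\i[\Op(a_1),\Op(a_2)]-\Op(\{a_1,a_2\})&\in\Psi\big(m_1m_2(Xw)^{-2}\big).
\end{align*}
\item Any $T\in\Psi(1)$ is bounded on $L^2$. The same then holds for $X^NTX^{-N}$, $N\in\mathbb Z$. Hence $\|F_LTF_{L'}\|\leq C_N\min(L/L',L'/L)^N$, and $T$ is bounded on $B_z$ and $B_z^*$, uniformly in $z$.
\item If $m$ is a weight and $0\leq a\in S(m^2)$, then $\inp{\Op(a)}_u\geq-C\|X^{-\nu/2}mu\|^2$. This is the sharp G\aa rding inequality for $X^\nu m^{-2}a$, combined with (P1) and (P2).
\end{enumerate}

Let $h=\xi^2+V_1\in S(w^2)$ and introduce the vector field
\[
\D a=\frac Xw\{h,a\}=\frac Xw\big(2\xi\cdot\nabla_xa-\nabla V_1\cdot\nabla_\xi a\big).
\]
It is a combination of the fields $X\partial_{x_j}$ and $w\partial_{\xi_j}$ with coefficients in $S(1)$. In particular
\begin{equation}\label{eq:apriori}
|\D\log X|\leq2,\qquad|\D\log w|\leq C,
\end{equation}
so its flow $\Phi_s$ is complete. Let $X_0,w_0$ be the values of $X,w$ at a given point. In the coordinates $(x/X_0,\xi/w_0)$ all derivatives of the coefficients of $\D$ are uniformly bounded on any region where $X/X_0$ and $w/w_0$ lie between fixed positive constants. The variational equations and \eqref{eq:apriori} therefore show that $X\circ\Phi_s$ is comparable to $X$ and belongs to $S(X)$, uniformly for bounded $s$.

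\begin{lemma}\label{lem:escape}
There exist $T\geq1$, $c_1,c_2>0$ and real symbols $r\in S(X)$, $b\in S(1)$ such that $r\geq cX$, $b$ is odd in $\xi$, and
\begin{equation}\label{eq:escape}
\D r=c_1br,\qquad \D b\geq c_2(1-b^2)\qquad\text{on }\Omega:=\{X\geq T,\ h\geq-w^2/T\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step I.} We claim that for some $T\geq1$
\begin{equation}\label{eq:double}
\max_{|s|\leq T}X\circ\Phi_s\geq2X\quad\text{on }\Omega .
\end{equation}
Suppose this fails for every $T=n\in\mathbb N$, at a point $(x_n,\xi_n)$. Let $L_n,w_n$ be the values of $X,w$ at that point, and let $\alpha_n=L_n^{-\mu}w_n^{-2}\in(0,1]$. In the coordinates $y=x/L_n$, $\eta=\xi/w_n$,
\[
h/w_n^2=\eta^2+\alpha_nL_n^\mu V_1(L_ny).
\]
Along a subsequence, $\alpha_n\to\alpha$, the functions $L_n^\mu V_1(L_n\,\cdot)$ tend to a limit potential $U$, and the points tend to some $(y_0,\eta_0)$. Here $|y_0|=1$, $\eta_0^2+\alpha=1$ and $\eta_0^2+\alpha U(y_0)\geq0$.

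On the open set $O=\{y\neq0,\ \eta^2+\alpha>0\}$ the field $\D$ converges in $C^\infty$ to the Hamilton field of $\eta^2+\alpha U$ multiplied by the positive function $|y|(\eta^2+\alpha|y|^{-\mu})^{-1/2}$. By \eqref{eq:apriori}, for bounded $s$ and large $n$ the curves $\Phi_s(x_n,\xi_n)$ stay in a compact subset of $O$. So they converge to an integral curve of the limit field which is defined for all $s\in\R$ and obeys $|y|\leq2$. After a change of parameter this is a maximal integral curve of the Hamilton field in $O$.

If $\alpha=0$, the curve $y$ is a line or a half-line, which is absurd. If $\alpha>0$, rescaling $\eta$ and time gives a bounded orbit of $U$ of energy $\geq0$, contrary to Condition \ref{cond:NT}.

\emph{Step II.} For $N\in\mathbb N$ put
\[
\varrho=\int_{-T}^T(T-|s|)^2\,X^N\circ\Phi_s\,\d s .
\]
Then $\varrho\in S(X^N)$, and $\varrho$ is comparable to $X^N$. Two integrations by parts give
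\[
\D^2\varrho=2\int_{-T}^TX^N\circ\Phi_s\,\d s-4TX^N .
\]
By \eqref{eq:apriori} and \eqref{eq:double}, at each point of $\Omega$ we have $X\circ\Phi_s\geq\frac32X$ for $s$ in a subinterval of $[-T,T]$ of length $\frac12\log\frac43$. So we can fix $N$ and then $c_2>0$ such that $\D^2\varrho\geq X^N\geq c_2^2\varrho$ on $\Omega$. Define
\[
r=\varrho^{1/N},\qquad b=\frac{\D\varrho}{c_2\varrho},\qquad c_1=c_2/N .
\]
Then $\D r=c_1br$ and $\D b=\D^2\varrho/(c_2\varrho)-c_2b^2$, which gives \eqref{eq:escape}. The map $\xi\mapsto-\xi$ reverses $\D$, so $\varrho$ is even and $b$ is odd.
\end{proof}

\subsection{A commutator estimate}

Let $\chi_L=\chi(X/L)$, where $\chi:\R\to[0,1]$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Let $\tilde F_L=F(L/2\leq X<4L)$. For $|z|\leq\lambda_0$, dyadic $L$, $u\in W^{2,2}_\loc$ and $v=(H-z)u$ we have
\begin{subequations}
\begin{align}
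\|\chi_Lu\|_{W^{2,2}}&\leq C_L\big(\|F(X<4L)u\|+\|F(X<4L)v\|\big),\label{eq:elliptic}\\
\|[H,\chi_L]u\|&\leq C\big(\tau_z(L)^{-1}\|\tilde F_Lu\|+\|\tilde F_Lv\|\big).\label{eq:grad}
\end{align}
\end{subequations}
The first bound is the interior elliptic estimate, valid since $V$ has $\Delta$-bound zero. For the second, put $f_L=L/\tau_z(L)\geq L^{-1}$ and test the equation against $u$ times a squared cutoff. This gives $\|F_L\nabla u\|\leq C(f_L\|\tilde F_Lu\|+f_L^{-1}\|\tilde F_Lv\|)$, and \eqref{eq:grad} follows. Here one uses $|V-z|\leq Cf^2$ for large $L$, and the form bound of $V$ for the finitely many other $L$.

Fix $c_0\in(0,1]$ so small that $\Gamma_\theta$ is contained in the compact set
\[
\Lambda=\{|z|\leq\lambda_0:\ \Im z\geq c_0\max(-\Re z,0)^\kappa\}.
\]

\begin{lemma}\label{lem:comm}
Let $m$ be a weight. Let $G_0\in S(m^2)$ and $k_1,k_2\in S(m)$ be real, with
\[
\D G_0\geq k_1^2-k_2^2\quad\text{on }\Omega .
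\]
Let $z\in\Lambda$, $u\in W^{2,2}_\loc$ and $v=(H-z)u$. Suppose $(f/X)^{1/2}mu\in L^2$ and $mv\in B_z$, and put
\[
\mathcal R_m=\big(\|mv\|_{B_z}+\|X^{-\epsilon}mu\|_{B_z^*}\big)\big(\|mv\|_{B_z}+\|mu\|_{B_z^*}\big).
\]
Then
\begin{equation}\label{eq:comm}
\|(f/X)^{1/2}\Op(k_1)u\|^2\leq C\big(\|(f/X)^{1/2}\Op(k_2)u\|^2+\mathcal R_m+\Im z\,\|mu\|^2\big).
\end{equation}
If $z\in\Gamma_\theta$ and $G_0\leq0$, the last term can be replaced by $\Im z\,\|X^{-\epsilon}mu\|^2$. The constant is uniform when $m,G_0,k_1,k_2$ obey uniform bounds.
\end{lemma}

For real $z$ the last term of \eqref{eq:comm} is understood to be zero.

\begin{proof}
By \eqref{eq:grad}, $\|m[H,\chi_L]u\|_{B_z}\to0$ as $L\to\infty$. So it suffices to treat $\chi_Lu$, and by a further approximation we may assume $u\in C_c^\infty$.

\emph{Step I.} Fix $A\geq2$ with $|V_1-z|\leq\frac A2f^2$ and $|h|\leq\frac A2w^2$. Define symbols, both bounded in $S(1)$, by
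\[
e=\frac{h-z}{\xi^2+f^2},\qquad
\zeta=\frac{\Im z}{\Im z+f/X}\ \text{ if }z\notin\Gamma_\theta,\qquad\zeta=0\ \text{ if }z\in\Gamma_\theta .
\]
We claim that
\begin{equation}\label{eq:outside}
|e|^2+X^{-\nu}+\zeta\geq c\quad\text{outside }\Omega_z:=\Omega\cap\{\xi^2<Af^2,\ 2Aw^2\geq f^2\}.
\end{equation}
This is clear if $X<T$. If $\xi^2\geq Af^2$, then $|h-z|\geq\xi^2/2$, so $|e|\geq c$. If $2Aw^2<f^2$, then $|h|\leq f^2/4$ and $|z|\geq3f^2/4$, so again $|e|\geq c$.

In the remaining case $w$ is comparable to $f$ and $h<-w^2/T$. If $\Re z\geq-w^2/(2T)$, then $|e|\geq c$. Otherwise
\[
E:=-\Re z\geq cf^2\geq cX^{-\mu}.
\]
For $z\in\Gamma_\theta$ this gives $|h-z|\geq\Im z\geq cE\geq cf^2$. For any other $z\in\Lambda$ it gives
\[
f/X\leq CE^{1/2+1/\mu}\leq C\Im z ,
\]
so that $\zeta\geq c$. This proves \eqref{eq:outside}.

\emph{Step II.} Take $0\leq\psi\in C_c^\infty(\R)$ with $\psi=1$ on $[0,A]$, and put
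\[
G=G_0\,\psi(\xi^2/f^2),\qquad\tilde m=(f/X)^{1/2}m,\qquad H_1=-\Delta+V_1 .
\]
We have $w\leq Cf$ on the support of the cutoff, and $w$ is comparable to $f$ on the support of its derivatives. Hence $G\in S(m^2)$ and $\{h,G\}\in S(\tilde m^2)$, uniformly in $z$. By (P1) and \eqref{eq:tau},
\[
\i[H_1,\Op(G)]-\Op(\{h,G\})\in\Psi(m^2X^{-2})\subseteq\Psi(\tilde m^2X^{-\nu}).
\]
On $\Omega_z$ we have $\{h,G\}=(w/X)\D G_0$, and there $w$ is comparable to $f$. Together with \eqref{eq:outside} this gives, on all of phase space,
\[
\{h,G\}\geq c\frac fXk_1^2-C\frac fXk_2^2-C\tilde m^2\big(|e|^2+X^{-\nu}+\zeta\big).
\]
All terms belong to $S(\tilde m^2)$. Note that $\|X^{-\nu/2}\tilde mu\|\leq C\|X^{-\epsilon}mu\|_{B_z^*}$. By (P1)--(P3) we obtain
\begin{equation}\label{eq:garding}
\begin{split}
c\|(f/X)^{1/2}\Op(k_1)u\|^2\leq{}&\inp{\i[H_1,\Op(G)]}_u+C\|(f/X)^{1/2}\Op(k_2)u\|^2\\
&+C\|\Op(\tilde me)u\|^2+C\inp{\tilde m^2\zeta}_u+C\mathcal R_m .
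\end{split}
\end{equation}

\emph{Step III.} Let $v_1=(H_1-z)u=v-V_2u$. We use \eqref{eq:elliptic} on a fixed ball, and $\sum_L\tau_z(L)L^{-2s_0-\delta+\epsilon}\leq C$ outside it, to get
\[
\|mv_1\|_{B_z}\leq C\big(\|mv\|_{B_z}+\|X^{-\epsilon}mu\|_{B_z^*}\big).
\]
By (P1), $\Op(\tilde me)-\Op\big(\tilde m/(\xi^2+f^2)\big)(H_1-z)\in\Psi(\tilde mX^{-\nu})$. Since $\tilde mf^{-2}\leq m(X/f)^{1/2}$, it follows that
\[
\|\Op(\tilde me)u\|^2\leq C\|mv_1\|_{B_z}^2+C\|X^{-\nu}\tilde mu\|^2\leq C\mathcal R_m .
\]
Next, by (P2),
\[
\inp{\i[H_1,\Op(G)]}_u=2\Im z\,\inp{\Op(G)}_u-2\Im\inp{v_1,\Op(G)u}\leq2\Im z\,\inp{\Op(G)}_u+C\mathcal R_m .
\]
Finally, $\inp{\Op(G)}_u\leq C\|mu\|^2$ and $\tilde m^2\zeta\leq m^2\Im z$. Inserting these bounds in \eqref{eq:garding} gives \eqref{eq:comm}. If $z\in\Gamma_\theta$ and $G_0\leq0$, then $\zeta=0$, and $\inp{\Op(G)}_u\leq C\|X^{-\epsilon}mu\|^2$ by (P3).
\end{proof}

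Our first two applications use, for fixed $p\geq1$ and dyadic $L$,
\begin{equation}\label{eq:weights}
\Theta(t)=\Big(\frac t{t+L}\Big)^{2p},\qquad m=\Big(\frac X{X+L}\Big)^p,\qquad \ell=m\Big(\frac L{X+L}\Big)^{1/2}.
\end{equation}
Uniformly in $L$, the functions $\ell\leq m$ are weights, $\Theta(r)\in S(m^2)$, and $\ell\geq c$ on $\{L\leq X<2L\}$. Moreover
\begin{equation}\label{eq:theta}
c\ell^2\leq r\Theta'(r)\leq2p\Theta(r),\qquad m\leq(X/L)^s\ \text{ for }0\leq s\leq p .
\end{equation}

\begin{lemma}\label{lem:dyadic}
Let $m$ be given by \eqref{eq:weights}, and let $z,u,v$ be as in Lemma \ref{lem:comm}. Then
\begin{equation}\label{eq:dyadic}
\tau_z(L)^{-1}\|F_Lu\|^2\leq C\big(\mathcal R_m+\Im z\,\|u\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth, odd, non-decreasing $\phi$ with $\phi'>0$ on $[-\frac14,\frac14]$ and $\phi'=0$ outside $[-\frac12,\frac12]$. For $G_0=\phi(b)\Theta(r)$, \eqref{eq:escape} gives
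\[
\D G_0\geq\tfrac34c_2\phi'(b)\Theta(r)+c_1b\phi(b)r\Theta'(r)\quad\text{on }\Omega .
\]
Both terms are non-negative. The first is at least $c\ell^2$ where $|b|\leq\frac14$, and the second is at least $c\ell^2$ where $|b|\geq\frac14$. Apply Lemma \ref{lem:comm} with $k_1$ a small multiple of $\ell$ and $k_2=0$.
\end{proof}

\subsection{Besov space bound of the resolvent}

\begin{lemma}\label{lem:decay}
Let $0\leq\lambda\leq\lambda_0$ and let $u\in W^{2,2}_\loc$ solve $Hu=\lambda u$. If $X^su\in B_\lambda^*$ for some $s>0$, then this holds for all $s$. The projection $P_0$ has finite rank, and
\begin{equation}\label{eq:P0}
\|X^NP_0v\|\leq C_N\|v\|\quad\text{for all }N .
\end{equation}
\end{lemma}

\begin{proof}
Use \eqref{eq:dyadic} with $p=s+1$. By \eqref{eq:theta} we have $\mathcal R_m\leq L^{-2s-\epsilon}\|X^su\|_{B_\lambda^*}^2$. Hence
\[
\|X^{s+\epsilon/2}u\|_{B_\lambda^*}\leq C_s\|X^su\|_{B_\lambda^*},
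\]
and we iterate. For $u\in\ker H$ we can start from $\|X^{1/2}u\|_{B_0^*}\leq C\|u\|$, which gives \eqref{eq:P0}. The unit ball of $\ker H$ is then bounded in both $W^{2,2}$ and $X^{-1}L^2$, so it is compact.
\end{proof}

The compact error in \eqref{eq:dyadic} is removed by the classical argument by contradiction.

\begin{proposition}\label{prop:cusp}
We have $\|\hR(z)\|_{(z)}\leq C$ for all $z\in\Lambda$ with $\Im z>0$.
\end{proposition}

\begin{proof}
Let $v\in B_z$ and $u=\hR(z)v$. Then $(H-z)u=(I-P_0)v$, which has $B_z$-norm at most $C\|v\|_{B_z}$ by \eqref{eq:P0}. Also
\begin{equation}\label{eq:imz}
\Im z\,\|u\|^2=\Im\inp{v,u}\leq\|v\|_{B_z}\|u\|_{B_z^*}.
\end{equation}
So \eqref{eq:dyadic} with $p=1$ yields
\begin{equation}\label{eq:almost}
\tau_z(L)^{-1}\|F_Lu\|^2\leq C\big(\|v\|_{B_z}+L^{-\epsilon}\|u\|_{B_z^*}\big)\big(\|v\|_{B_z}+\|u\|_{B_z^*}\big).
\end{equation}

Suppose the proposition fails. Then there are $u_n=\hR(z_n)v_n$ with $\|u_n\|_{B_{z_n}^*}=1$, $\|v_n\|_{B_{z_n}}\to0$ and $z_n\to\lambda\in\Lambda$. By \eqref{eq:imz} the limit $\lambda$ is real, so $\lambda\in[0,\lambda_0]$. By \eqref{eq:elliptic} a subsequence of $u_n$ converges, weakly in $W^{2,2}_\loc$ and strongly in $L^2_\loc$, to a solution $u$ of $Hu=\lambda u$.

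By \eqref{eq:almost}, for large $n$ the supremum defining $\|u_n\|_{B_{z_n}^*}$ is attained in a fixed finite set of $L$. Hence $u\neq0$. The same inequality shows that $X^{\epsilon/2}u\in B_\lambda^*$. By Lemma \ref{lem:decay}, $u$ is an eigenfunction and $u\in B_0$. There are no positive eigenvalues, so $u\in\ker H$ and $\inp{u,u_n}=0$. Since $\|u_n\|_{B_0^*}\leq1$, we conclude that $\|u\|^2=\lim\inp{u,u_n}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov}]
By complex conjugation we may assume $\Im z\geq0$.

\emph{Step I (upper bound).} By Proposition \ref{prop:cusp} it remains to treat $z=-E+\i y$ with $E>0$ and $0\leq y<\eta:=E^\kappa$. Put $z'=-E+\i\eta$. Both $|z|$ and $|z'|$ are comparable to $E$, so the norms of $B_z$ and $B_{z'}$ are comparable. Proposition \ref{prop:cusp}, with a larger $\lambda_0$, and \eqref{eq:imz} give
\[
\|\hR(z')\|_{(z)}\leq C,\qquad\|\hR(\overline{z'})v\|^2=\|\hR(z')v\|^2\leq C\eta^{-1}\|v\|_{B_z}^2 .
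\]
The identity
\[
\hR(z)=\hR(z')+(z-z')\hR(z')\big(I+(z-z')\hR(z)\big)\hR(z')
\]
then shows that $\|\hR(z)\|_{(z)}\leq C(1+\eta/|z-\lambda|)$, where $\lambda$ is a point of $\sigma(H)$ nearest to $z$. If $\lambda\leq-E/2$, then $\eta/|z-\lambda|\leq2^\kappa\beta(z)$. Otherwise $\eta/|z-\lambda|\leq2E^{\kappa-1}\leq C$.

\emph{Step II (lower bound).} Fix $\varphi\in C_c^\infty$ with $(I-P_0)\varphi\neq0$. Applying $\hR(z)$ to $(H-z)\varphi$ gives $\|\hR(z)\|_{(z)}\geq c$.

Now let $-E<0$ be an eigenvalue, with normalized eigenfunction $u$. Note that $E\leq C$. If $|z+E|\geq E/2$, then $E^\kappa/|z+E|\leq C$ and there is nothing more to prove. So assume $|z+E|<E/2$. Then $\tau_z(L)\leq CLE^{-1/2}$.

Let $\rho=C_1E^{-1/\mu}$, with $C_1$ independent of $E$ and so large that $\rho\geq1$ and $|V|\leq E/2$ for $X\geq\rho$. Testing $(H+E)u=0$ against $\omega^2u$, where $\omega=\min((X/\rho-1)_+,n)$, gives
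\[
\tfrac E2\|\omega u\|^2\leq\|\nabla(\omega u)\|^2+\inp{V+E}_{\omega u}=\|u\nabla\omega\|^2\leq\rho^{-2}\leq CE .
\]
Letting $n\to\infty$ we find $\|F_Lu\|\leq C\min(1,\rho/L)$. Hence $\|u\|_{B_z}^2\leq C\rho E^{-1/2}\leq CE^{-\kappa}$, and
\[
|z+E|^{-1}=|\inp{u,\hR(z)u}|\leq CE^{-\kappa}\|\hR(z)\|_{(z)} .\qedhere
\]
\end{proof}

\section{Sommerfeld radiation condition at zero energy}\label{sec:somm}

We first bound the incoming part of $\hR(z)v$. Both \eqref{eq:holder} and Theorem \ref{thm:somm} then follow from the smallness of the flux between an incoming and an outgoing wave.

\begin{lemma}\label{lem:radbound}
Let $\tilde\chi\in C^\infty(\R)$ be real, with support in $(-\infty,1)$. For $z\in\Gamma_\theta$, $v\in B_z$ and dyadic $L$,
\begin{equation}\label{eq:radbound}
\tau_z(L)^{-1}\|F_L\Op(\tilde\chi(b))\hR(z)v\|^2\leq C\Big(\Big\|\frac X{X+L}v\Big\|_{B_z}+L^{-\epsilon}\|v\|_{B_z}\Big)\|v\|_{B_z}.
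\end{equation}
The same bound holds for $\Op(\tilde\chi(-b))\hR(\bar z)v$.
\end{lemma}

\begin{proof}
Choose $\frac12\leq\sigma<\sigma'<1$ with $\tilde\chi=0$ on $[\sigma,\infty)$. Let $\phi_0$ be smooth and non-increasing, equal to $1$ on $(-\infty,\sigma]$ and to $0$ on $[\sigma',\infty)$. Let $\phi_1\geq0$ be smooth, equal to $0$ on $(-\infty,-\frac12]$ and to $1$ on $[-\frac14,\infty)$. Put
\[
\phi(t)=\phi_0(t)\exp\Big(-K_0\int_{-\infty}^t\phi_1\Big),\qquad G_0=-\phi(b)\Theta(r)\leq0,
\]
with $p=1$ in \eqref{eq:weights}. Then $-\phi'\geq K_0\phi_1\phi$, and $\phi'$ is supported in $[-\sigma',\sigma']$. By \eqref{eq:escape} and \eqref{eq:theta}, on $\Omega$,
\[
\D G_0\geq\big(\tfrac12c_2(1-\sigma'^2)K_0\phi_1(b)-c_1b\big)\phi(b)\,r\Theta'(r)\geq c\ell^2\tilde\chi(b)^2
\]
if $K_0$ is large enough.

Apply the second form of Lemma \ref{lem:comm} to $u=\hR(z)v$, with $k_1$ a small multiple of $\ell\tilde\chi(b)$ and $k_2=0$. Since $\Op(\ell\tilde\chi(b))-\ell\Op(\tilde\chi(b))\in\Psi(mX^{-\nu})$, the left-hand side of \eqref{eq:radbound} is at most $C(\mathcal R_m+L^{-2\epsilon}\Im z\,\|u\|^2)$. Here $\mathcal R_m$ is formed with $(H-z)u=(I-P_0)v$, and $\|mP_0v\|_{B_z}\leq CL^{-1}\|v\|_{B_z}$ by \eqref{eq:P0}. Proposition \ref{prop:cusp} and \eqref{eq:imz} now give \eqref{eq:radbound}. The last assertion follows by complex conjugation, because $b$ is odd in $\xi$.
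\end{proof}

\begin{lemma}\label{lem:flux}
Let $Q_\pm=\Op(\tilde\chi_\pm(b))$, where $\tilde\chi_\pm$ are real, smooth and have sum $1$. For $u,u'\in W^{2,2}_\loc\cap B_0^*$ and dyadic $L$,
\begin{align*}
|\inp{u',[H,\chi_L]u}|\leq{}&\|[H,\chi_L]u'\|\,\|F_LQ_-u\|+\|F_LQ_+u'\|\,\|[H,\chi_L]u\|\\
&+CL^{-\epsilon}\|u'\|_{B_0^*}\|u\|_{B_0^*}.
\end{align*}
\end{lemma}

\begin{proof}
The operator $Y=[H,\chi_L]$ is antisymmetric and of first order, with coefficients supported in $\{L\leq X\leq2L\}$. Its symbol is bounded in $S(wX^{-1}(X/L)^\epsilon)$. By (P1),
\[
Y=YQ_-+Q_+Y+[Y,Q_+],\qquad L^\epsilon[Y,Q_+]\in\Psi(X^{\epsilon-2}),
\]
uniformly in $L$. For $u,u'\in C_c^\infty$ this gives the inequality with last term $CL^{-\epsilon}\|X^{\epsilon/2-1}u'\|\,\|X^{\epsilon/2-1}u\|$. As $1-\epsilon/2>s_0$, the lemma follows by approximation.
\end{proof}

\begin{proposition}\label{prop:holder}
The bound \eqref{eq:holder} holds with $\gamma=\epsilon/8$.
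\end{proposition}

\begin{proof}
If $L\geq1$ and $\tau_z(L)|z-z'|\leq1$, then $|z-z'|\leq\frac12|z|+L^{-\mu}$. Hence $\tau_z$ and $\tau_{z'}$ are comparable on $[1,4L]$. Put $\eta=\tau_z(K)|z-z'|$. For $\frac1{16}\leq\eta\leq1$ the claim now follows from Proposition \ref{prop:cusp}.

Assume $0<\eta<\frac1{16}$, and let $L$ be the largest dyadic number with $L\leq K\eta^{-1/4}$. Then $L\geq K$, and $\tau_z(L)|z-z'|\leq\eta^{1/2}$ by \eqref{eq:tau}. Let $v,v'$ be supported in $\{X<K\}$ and have norm one in $B_z$. Put $u=\hR(z)v$ and $u'=\hR(\overline{z'})v'$. Since $\chi_L=1$ on the supports of $v,v'$, and $u,u'$ are orthogonal to $\ker H$,
\begin{align*}
\inp{v',(\hR(z)-\hR(z'))v}={}&\inp{v',\chi_Lu}-\inp{u',\chi_Lv}\\
={}&\inp{u',[H,\chi_L]u}+(z-z')\inp{u',\chi_Lu}\\
&+\inp{P_0v',(\chi_L-1)u}-\inp{u',(\chi_L-1)P_0v}.
\end{align*}
By Proposition \ref{prop:cusp} and \eqref{eq:tau} the second term is at most $C\tau_z(L)|z-z'|$ in modulus. By \eqref{eq:P0} the last two are $O(L^{-1})$.

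For the first term use Lemma \ref{lem:flux}, with $\tilde\chi_-$ supported in $(-\infty,\frac12]$ and $\tilde\chi_+$ in $[-\frac12,\infty)$. By \eqref{eq:grad} and Lemma \ref{lem:radbound},
\begin{align*}
\|[H,\chi_L]u\|+\|[H,\chi_L]u'\|&\leq C\tau_z(L)^{-1/2},\\
\|F_LQ_-u\|+\|F_LQ_+u'\|&\leq C\tau_z(L)^{1/2}(K/L)^{\epsilon/2}.
\end{align*}
The sum of the four terms is therefore $O\big((K/L)^{\epsilon/2}+\eta^{1/2}\big)=O(\eta^{\epsilon/8})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:somm}]
\emph{Step I.} The operators $\hR(z):B_0\to B_0^*$, $z\in\Gamma_\theta$, are uniformly bounded. By \eqref{eq:holder}, $\hR(z)v$ converges in $L^2_\loc$ as $z\to0$ if $v$ has compact support. By density the same holds for all $v\in B_0$. The uniform bound then gives convergence in the weak-star sense and in $XL^2$. By \eqref{eq:elliptic} the limit $u$ lies in $W^{2,2}_\loc$ and solves $Hu=(I-P_0)v$.

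We can let $z\to0$ in \eqref{eq:radbound}. Since $\|X(X+L)^{-1}v\|_{B_0}\to0$ as $L\to\infty$, we obtain \eqref{eq:rad}. This proves \ref{it:ex}. The same statements hold for $\hR(0-\i0)v=\lim\hR(\bar z)v$, with $-b$ in place of $b$.

\emph{Step II.} Let $u$ and $\tilde\chi$ be as in \ref{it:un}, and put $Q_-=\Op(\tilde\chi(b))$. We show that $u\in B_0^*$; constants may depend on $u$ and $v$. For dyadic $L$ put
\[
G_0=-(1+r/L)^{-2p},\qquad m_L=(1+X/L)^{-p},\qquad\ell_L=m_L\Big(\frac X{X+L}\Big)^{1/2}.
\]
By \eqref{eq:escape}, $\D G_0$ equals $b$ times a positive function comparable to $\ell_L^2$. Hence $\D G_0\geq c\ell_L^2-C\ell_L^2\tilde\chi(b)^2$ on $\Omega$. Summing over dyadic annuli gives $\|(f/X)^{1/2}\ell_LQ_-u\|\leq C\|Q_-u\|_{B_0^*}$. So Lemma \ref{lem:comm} with $z=0$, and (P1), yield
\[
\|(f/X)^{1/2}\ell_Lu\|^2\leq C\big(1+\|X^{-\epsilon}m_Lu\|_{B_0^*}\big)\big(1+\|m_Lu\|_{B_0^*}\big).
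\]
The right-hand side is finite and increases with $L$. We have $m_L\leq C\ell_L$ on $\{X\geq L\}$, and $m_L\leq C\ell_{L'}$ on $\{L'\leq X<2L'\}$ for dyadic $L'<L$. So the left-hand side can be replaced by $\|m_Lu\|_{B_0^*}^2$. It follows that for any dyadic $K$
\[
\|m_Lu\|_{B_0^*}\leq C\big(1+\|X^{-\epsilon}m_Lu\|_{B_0^*}\big)\leq C\big(1+\|F(X<K)u\|+K^{-\epsilon}\|m_Lu\|_{B_0^*}\big).
\]
Fix $K$ large and let $L\to\infty$. This gives $u\in B_0^*$.

\emph{Step III.} Let $v'\in C_c^\infty$, $u'=\hR(0-\i0)v'$ and $Q_+=I-Q_-$. By Step I, $Q_+u'\in\mathring B_0^*$. Lemma \ref{lem:flux} and \eqref{eq:grad} show that
\[
\inp{(I-P_0)v',\chi_Lu}-\inp{u',\chi_Lv}=\inp{u',[H,\chi_L]u}\to0\quad\text{as }L\to\infty .
\]
Hence $\inp{(I-P_0)v',u}=\inp{v',\hR(0+\i0)v}$. By Lemma \ref{lem:decay}, $P_0$ extends to a map $B_0^*\to\ker H$, and we conclude that $u-P_0u=\hR(0+\i0)v$. Applying $H$ gives $P_0v=0$.
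\end{proof}

\section{Necessity of the non-trapping condition}\label{sec:nec}

From now on only Condition \ref{cond:V} is imposed.

\subsection{Wave packets along an orbit}

Let $(x(t),\xi(t))$, $t_-<t<t_+$, be an orbit of energy $E\geq0$ of a limit potential $U=\lim U_n$, where $U_n=L_n^\mu V_1(L_n\,\cdot)$. We may assume $t_-<0<t_+$. For compact sets $J,J'\subset(t_-,t_+)$ and $\eta>0$ put
\[
\Xi(\eta)=\int_{J'}\int_JF(s<t)\,\e^{-\eta(t-s)}\,\d s\,\d t .
\]

\begin{lemma}\label{lem:packet}
Suppose $|x(t)|<\rho$ on $J\cup J'$. If \eqref{eq:bound} holds, then
\begin{subequations}
\begin{equation}\label{eq:Xi1}
\Xi(\eta)\leq C\rho^{2s_0}(|J||J'|)^{1/2}.
\end{equation}
If \eqref{eq:holder} holds and $\rho\leq\frac12$, then
\begin{equation}\label{eq:Xi2}
\Xi(1)-\Xi(2)\leq C\rho^{2s_0(1+\gamma)}(|J||J'|)^{1/2}.
\end{equation}
\end{subequations}
The constant is independent of $\rho,\eta,J,J'$.
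\end{lemma}

\begin{proof}
\emph{Step I.} Put $\hbar=\hbar_n=L_n^{-\nu}$. The dilation by $L_n$ transforms $L_n^{2s_0}H$ unitarily into
\[
T_n=\hbar^{-1}(-\hbar^2\Delta+U_n+W_n),\qquad W_n=L_n^\mu V_2(L_n\,\cdot).
\]
By Condition \ref{cond:V}, $W_n=o(\hbar)$ uniformly on compact subsets of $\R^d\setminus\{0\}$. Let $S_n(\zeta)$ be the product of $(T_n-\zeta)^{-1}$ and the projection onto $(\ker T_n)^\perp$. It corresponds to $L_n^{-2s_0}\hR(L_n^{-2s_0}\zeta)$.

Let $I_n=[\hbar^{-1/2},(E+1)/\hbar]$ and $F^\rho=F(|x|<\rho)$. For fixed $\eta$ and large $n$ we have $L_n^{-2s_0}(I_n+\i\eta)\subset\Gamma_\theta$. Take $K=2\rho L_n$ and note that $\|F(X<K)v\|_{B_z}\leq CK^{s_0}\|v\|$. Then \eqref{eq:bound} and \eqref{eq:holder} give, respectively, for $\lambda\in I_n$ and large $n$,
\begin{equation}\label{eq:scaled}
\begin{split}
\|F^\rho S_n(\lambda+\i\eta)F^\rho\|&\leq C\rho^{2s_0},\\
\|F^\rho\big(S_n(\lambda+\i)-S_n(\lambda+2\i)\big)F^\rho\|&\leq C\rho^{2s_0(1+\gamma)} .
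\end{split}
\end{equation}

\emph{Step II.} Since $E\geq0$, we can choose $\xi_n\to\xi(0)$ with $E_n:=\xi_n^2+U_n(x(0))\geq\hbar^{1/4}$. Take $\varphi\in C_c^\infty$ with $\|\varphi\|=1$ and put
\[
\psi_n(x)=\hbar^{-d/4}\varphi\big(\hbar^{-1/2}(x-x(0))\big)\e^{\i\xi_n\cdot x/\hbar},\qquad\psi_n(t)=\e^{-\i tT_n}\psi_n .
\]
Direct computation gives $\|(T_n-E_n/\hbar)\psi_n\|=O(\hbar^{-1/2})$. So, up to mass $o(1)$, the spectral measure of $T_n$ in the state $\psi_n$ is carried by the interval $|\lambda-E_n/\hbar|\leq\hbar^{-5/8}$. The distance of this interval from $\R\setminus I_n$ tends to infinity. In particular the component of $\psi_n$ in $\ker T_n$ tends to zero.

We also have
\begin{equation}\label{eq:egorov}
\|(I-F^\rho)\psi_n(t)\|\to0\quad\text{for each }t\in J\cup J' .
\end{equation}
To see this, take $a\in C_c^\infty$ equal to $1$ near $(x(0),\xi(0))$, and let $a_s$ be its transport along the Hamilton flow of $\xi^2+U$. If the support of $a$ is small, then $a_s$ is defined for all $s$ between $0$ and $t$, and $a_t$ is supported in $\{|x|<\rho\}$. Take $\chi_0\in C_c^\infty(\R^d\setminus\{0\})$ equal to $1$ near the $x$-projections of the supports of all these $a_s$. Put $A_s=\chi_0\Op(a_s(x,\hbar\xi))\chi_0$.

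We have $\partial_sa_s+\{\xi^2+U,a_s\}=0$, $U_n\to U$ and $\chi_0W_n=o(\hbar)$. So the semiclassical calculus \cite[Chapter 4]{Zw} gives $\|\partial_sA_s+\i[T_n,A_s]\|\to0$, uniformly in $s$. Hence
\[
\|(I-A_t)\psi_n(t)\|=\|(I-A_0)\psi_n\|+o(1)=o(1).
\]
As $\|(I-F^\rho)A_t\|\to0$, \eqref{eq:egorov} follows.

\emph{Step III.} Let $v_J(\lambda)=\int_J\e^{\i t\lambda}\psi_n(t)\,\d t$. By Plancherel's theorem, $\int\|v_J\|^2\d\lambda=2\pi|J|$ and
\[
\int_\R\inp{v_{J'}(\lambda),(T_n-\lambda-\i\eta)^{-1}v_J(\lambda)}\,\d\lambda=2\pi\i\,\Xi(\eta).
\]
By Step II, both $\int\|(I-F^\rho)v_J\|^2\d\lambda$ and $\int_{\R\setminus I_n}\|v_J\|^2\d\lambda$ tend to zero, and likewise for $J'$. The resolvent has norm at most $1/\eta$, so
\[
2\pi\i\,\Xi(\eta)=\lim_{n\to\infty}\int_{I_n}\inp{v_{J'}(\lambda),F^\rho S_n(\lambda+\i\eta)F^\rho v_J(\lambda)}\,\d\lambda .
\]
Now use \eqref{eq:scaled} and the Cauchy--Schwarz inequality.
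\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Condition \ref{cond:NT} implies \eqref{eq:bound} and \eqref{eq:holder} by Propositions \ref{prop:cusp} and \ref{prop:holder}.

Conversely, assume \eqref{eq:bound} and suppose that the orbit stays in a ball $|x|<\rho$. Take $J=J'$ in \eqref{eq:Xi1} and let $\eta\to0$. This gives $|J|\leq2C\rho^{2s_0}$ for every compact $J\subset(t_-,t_+)$. So $t_\pm$ are finite, and the orbit leaves every compact subset of $\{x\neq0\}$ in phase space as $t\to t_\pm$. Since $x$ is bounded and $\xi^2\leq C|x|^{-\mu}$ along the orbit, this means that $x(t)\to0$ at both ends.

Assume in addition \eqref{eq:holder}. The bound on $\xi$ shows that $|x(t)|^{2s_0}$ is Lipschitz continuous. So there is $c>0$ such that, for all small $\rho$, we have $|x(t)|<\rho$ on
\[
J=t_-+[c\rho^{2s_0},2c\rho^{2s_0}],\qquad J'=t_+-[c\rho^{2s_0},2c\rho^{2s_0}].
\]
For these sets $\Xi(1)-\Xi(2)\geq c'\rho^{4s_0}$ with $c'>0$. This contradicts \eqref{eq:Xi2} as $\rho\to0$. Hence there is no bounded orbit.
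\end{proof}

\subsection{Explicit criteria}\label{subsec:examples}

\begin{lemma}\label{lem:monotone}
Let $U$ be a limit potential and $M$ a real matrix. Suppose that $(x+Mx)\cdot\xi$ is non-decreasing and non-constant along every orbit of energy $\geq0$. Then none of these orbits is bounded.
\end{lemma}

\begin{proof}
Along a bounded orbit, $a=(x+Mx)\cdot\xi$ obeys $|a|\leq C|x|^\nu$. If $x\to0$ at both ends, then $a\equiv0$, which is excluded. Otherwise the orbit has a limit point with $x\neq0$ at one end, and this end is infinite. The monotone function $a$ has a finite limit at this end. It is therefore constant along the orbit through the limit point, which is again excluded.
\end{proof}

For any $V_1$, radial or not, \eqref{eq:radial} implies Condition \ref{cond:NT}. Indeed, along an orbit of energy $\geq0$ it gives
\[
\frac{\d}{\d t}\,x\cdot\xi=2\xi^2-x\cdot\nabla U\geq-2\min(U,0)-x\cdot\nabla U>0,
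\]
and Lemma \ref{lem:monotone} applies. In particular \eqref{eq:virial} implies Condition \ref{cond:NT}.

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
By Theorem \ref{thm:iff}, Condition \ref{cond:NT} implies \eqref{eq:bound}, and \eqref{eq:bound} excludes rest points and periodic orbits of energy $\geq0$. So in each case we show that the criterion implies Condition \ref{cond:NT}, and that its failure produces such an orbit.

\ref{it:hom} Each limit potential has the form $U(x)=|x|^{-\mu}q\big(O\e^{-M\log|x|}x/|x|\big)$ with a rotation $O$. It has a rest point of energy zero if and only if $q$ and $\nabla q$ have a common zero. Since $(x+Mx)\cdot\nabla U=-\mu U$, along an orbit of energy $E\geq0$ we have
\[
\frac{\d}{\d t}\,(x+Mx)\cdot\xi=(2-\mu)\xi^2+\mu E\geq0 .
\]
The right-hand side vanishes identically only for a rest point of energy zero. If there is none, Lemma \ref{lem:monotone} applies.

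\ref{it:rad} Sufficiency was shown above. If \eqref{eq:radial} fails, some limit potential $U=U(|x|)$ obeys $U'(1)\geq-2\min(U(1),0)$. The initial conditions $|x|=1$, $\xi\perp x$, $2\xi^2=U'(1)$ then give a circular orbit or a rest point. Its energy is $U(1)+U'(1)/2\geq0$.

\ref{it:one} The criterion says that no limit potential has a critical point at which $U\geq0$, that is, a rest point of energy $\geq0$. Assume this, and suppose there is a bounded orbit of energy $E\geq0$, say in $x>0$. Put $x_0=\sup x(t)$. Then $U(x_0)=E$, since otherwise the orbit would pass $x_0$. Also $U'(x_0)\geq0$, because $U\leq E$ along the orbit, and hence $U'(x_0)>0$. As $U\to0$ at infinity, $U$ attains a positive maximum on $(x_0,\infty)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{CJK}

\bibitem[AH]{AH} S. Agmon, L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. \textbf{30} (1976), 1--38.

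\bibitem[CJK]{CJK} F. Castella, T. Jecko, A. Knauf, \emph{Semiclassical resolvent estimates for Schr\"odinger operators with Coulomb singularities}, Ann. Henri Poincar\'e \textbf{9} (2008), 775--815.

\bibitem[DS]{DS} J. Derezi\'nski, E. Skibsted, \emph{Quantum scattering at low energies}, J. Funct. Anal. \textbf{257} (2009), 1828--1920.

\bibitem[FS]{FS} S. Fournais, E. Skibsted, \emph{Zero energy asymptotics of the resolvent for a class of slowly decaying potentials}, Math. Z. \textbf{248} (2004), 593--633.

\bibitem[GM]{GM} C. G\'erard, A. Martinez, \emph{Principe d'absorption limite pour des op\'erateurs de Schr\"odinger \`a longue port\'ee}, C. R. Acad. Sci. Paris S\'er. I \textbf{306} (1988), 121--123.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem[IT]{IT} K. Ito, T. Tagawa, \emph{Low-energy resolvent estimates for slowly decaying attractive potentials}, arXiv:2601.01102.

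\bibitem[JK]{JK} D. Jerison, C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. \textbf{121} (1985), 463--494.

\bibitem[Le]{Le} J. Lewowicz, \emph{Lyapunov functions and topological stability}, J. Differential Equations \textbf{38} (1980), 192--209.

\bibitem[Na]{Na} S. Nakamura, \emph{Low energy asymptotics for Schr\"odinger operators with slowly decreasing potentials}, Comm. Math. Phys. \textbf{161} (1994), 63--76.

\bibitem[Ri]{Ri} S. Richard, \emph{Some improvements in the method of the weakly conjugate operator}, Lett. Math. Phys. \textbf{76} (2006), 27--36.

\bibitem[RT]{RT} D. Robert, H. Tamura, \emph{Semi-classical estimates for resolvents and asymptotics for total scattering cross-sections}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 415--442.

\bibitem[Sk]{Sk} E. Skibsted, \emph{Sommerfeld radiation condition at threshold}, arXiv:1106.4654.

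\bibitem[Su]{Su} E. Sussman, \emph{Hydrogen-like Schr\"odinger operators at low energies}, arXiv:2204.08355.

\bibitem[Wa]{Wa} X. P. Wang, \emph{Semiclassical resolvent estimates for $N$-body Schr\"odinger operators}, J. Funct. Anal. \textbf{97} (1991), 466--483.

\bibitem[Ya]{Ya} D. R. Yafaev, \emph{The low energy scattering for slowly decreasing potentials}, Comm. Math. Phys. \textbf{85} (1982), 177--196.

\bibitem[Zw]{Zw} M. Zworski, \emph{Semiclassical analysis}, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
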